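\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{RL}{Lemma~\ref{lem:reduction}}
\newtheorem*{BL}{Lemma~\ref{lem:bijection}}
\newtheorem*{CL}{Lemma~\ref{lem:construction}}
\newtheorem*{SL}{Lemma~\ref{lem:structure}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pr}{pr}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\f}{\boldsymbol f}
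\newcommand{\g}{\boldsymbol g}

\begin{document}

\title{Maximal multi-sorted clones on arbitrary finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Rosenberg's classification of maximal clones to multi-sorted clones, for any number of sorts and any finite domains. Besides the one-sorted relations of Rosenberg and the graphs of bijections between two sorts, exactly three families of relations define maximal clones. They generalize central, equivalence, and regular relations, and two of them are subject to a colourability condition that has no one-sorted counterpart. The proof rests on a criterion for maximality in terms of \emph{spanning edges} and on a combinatorial lemma about families with an exchange property. We obtain a completeness criterion for tuples of operations and a necessary and sufficient condition for primal algebras to be independent. We also show that it is NP-hard to decide whether a two-sorted relation of arity six defines a maximal clone.
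\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Two classification theorems underlie the theory of clones on finite sets. Post \cite{Post} found all clones on a two-element set. On larger sets there are continuum many clones \cite{JM}, but Rosenberg \cite{Rosenberg} found all the \emph{maximal} ones. His theorem answers the basic question of the subject: a set of operations generates all operations exactly when it preserves no relation from an explicit list.

Both problems make sense for multi-sorted clones. Here we are given finite sets $A_1,\dots,A_k$, and we compose $k$-tuples of operations of a common arity, the $i$-th of which acts on $A_i$. Equivalently, we interpret one term simultaneously in $k$ algebras. For two-element domains much is known. Taimanov \cite{Taimanov} proved that all such clones are finitely generated. David and Zhuk \cite{DZ} recently gave a simpler, relational proof and described the surjective parts of these clones by a small class of relations. Once a domain has three elements, the lattice is uncountable, and the natural goal is a multi-sorted version of Rosenberg's theorem.

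This problem has been solved in special cases. The maximal clones were found by Taimanov \cite{Taimanov} and Romov \cite{Romov} when all domains have two elements, by Romov \cite{Romov} when all domains but one have two elements, and by Marchenkov \cite{Mar92,Mar94} when every domain has two or three elements. Romov also constructed particular series of maximal clones for larger domains. For arbitrary domains, Marchenkov \cite{Mar93} determined the $2^k-1$ maximal clones that contain all unary tuples. In the same paper he proved that a minimal relation defining a maximal clone is either one-sorted, or totally reflexive and totally symmetric. To our knowledge, it has remained open which of the latter relations define maximal clones.

The problem has a second origin in universal algebra. Foster \cite{Foster} introduced \emph{primal clusters}, that is, families of primal algebras whose finite subfamilies are independent. Several classes of examples are known \cite{OKeefe,Yaqub}. A list of the maximal multi-sorted clones is a complete list of the obstructions to independence.

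\subsection{Main results}

Our main result, Theorem~\ref{thm:main}, lists all maximal multi-sorted clones for every $k$ and all finite domains. Apart from one-sorted relations and bijections, the defining relations are as follows. Their sorts split into two groups. Each sort of the first group has a central element. Once the variables of these sorts are fixed, what remains is a truth value, an equivalence relation on a single sort, or a regular relation whose coordinates are synchronized across the sorts. The way in which this remainder depends on the fixed variables is restricted by a colourability condition. Apart from the known coincidences between one-sorted relations, the list has no repetitions.

Two tools make the proof short. The first is a criterion (Theorem~\ref{thm:criterion}) that replaces maximality by the existence of one polymorphism of a special form for each missing tuple. Its necessity part is modelled on the ``universality'' step of Rosenberg's proof, as presented in \cite{Quackenbush,Pinsker}. The second is Lemma~\ref{lem:directions}, which recovers coordinates from an exchange property. In one sort, this property is what Rosenberg's proof calls homogeneity.

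We use Rosenberg's theorem as a black box for relations of a single sort. Lemma~\ref{lem:reduction} is essentially Marchenkov's reduction \cite{Mar93}, and we prove it in the form we need. In the special cases listed above the classification is due to the authors named there. We follow \cite{DZ} for the scope of those lists and have not compared them with ours item by item.

\subsection{Applications}

\begin{enumerate}
\item We obtain a criterion for a set of $k$-tuples of operations to generate all of them (Corollary~\ref{cor:complete}). In one-sorted terms, Theorem~\ref{thm:main} describes the maximal subclones of the clone of all operations on $A_1\times\dots\times A_k$ that preserve the kernels of the $k$ projections.
\item We characterize the independent families of primal algebras, and hence the primal clusters (Corollary~\ref{cor:primal}).
\item For small domains the list can be counted by hand. For instance, $k$ two-element domains carry $4^k+k^2+k-1$ maximal clones (Corollary~\ref{cor:boolean}).
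\item The colourability condition cannot be replaced by a polynomial-time test unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:np}).
\end{enumerate}

\subsection{Structure of the paper}

Section~\ref{sec:def} contains the notation and the results we quote. In Section~\ref{sec:list} we define the relations of the list, state the main theorem, and derive it from the criterion and several lemmata. Section~\ref{sec:tools} develops the two tools, and Section~\ref{sec:app} treats the applications. The remaining lemmata are proved in Section~\ref{sec:proofs}.

\section{Main definitions and preliminaries}\label{sec:def}

\begin{convention}[Main conventions]
We put $E_n=\{1,\dots,n\}$. We fix pairwise disjoint finite sets $A_1,\dots,A_k$, each with at least two elements. Their union is $A$, and the elements of $A_i$ have \emph{sort}~$i$.

A \emph{sorted set} is a finite set $X$ whose elements have sorts. We write $X^{(i)}$ for its part of sort $i$, and $X^{(R)}=\bigcup_{i\in R}X^{(i)}$ for $R\subseteq E_k$. The \emph{type} of $X$ is the tuple of the numbers $|X^{(i)}|$. We abbreviate $(X\setminus\{x\})\cup\{y\}$ to $X-x+y$.

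For $X_1,\dots,X_n\subseteq A$, the sorted set $X_1\otimes\dots\otimes X_n$ has the parts $X_1^{(i)}\times\dots\times X_n^{(i)}$. For $Z\subseteq A^{\otimes n}$, the set $\pr_pZ\subseteq A$ of the $p$-th entries of its elements is the $p$-th \emph{column} of $Z$.
\end{convention}

\begin{definition}[Operations, clones]
An $n$-ary \emph{$k$-operation}, where $n\ge1$, is a tuple $\f=(\f^{(1)},\dots,\f^{(k)})$ of maps $\f^{(i)}\colon A_i^n\to A_i$. We also view it as one map $A^{\otimes n}\to A$, and we write $\f(X_1,\dots,X_n)$ for the image of $X_1\otimes\dots\otimes X_n$.

A \emph{$k$-clone} is a set of $k$-operations that is closed under sortwise composition and contains all tuples $(\pr_p,\dots,\pr_p)$. It is \emph{proper} if it differs from the $k$-clone $\OO$ of all $k$-operations. It is \emph{maximal} if it is maximal among the proper ones.
\end{definition}

\begin{definition}[Relations, polymorphisms]
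A \emph{relation} is a set $\rho\subseteq A_{s_1}\times\dots\times A_{s_m}$, and its \emph{support} is $\{s_1,\dots,s_m\}$. It is \emph{trivial} if it is empty or is defined by a (possibly empty) conjunction of equalities between variables of the same sort.

A $k$-operation \emph{preserves} $\rho$ if applying it coordinatewise to tuples of $\rho$ always gives a tuple of $\rho$. These $k$-operations are the \emph{polymorphisms} of $\rho$, and they form the $k$-clone $\Pol\rho$. A relation is \emph{invariant} under a set of $k$-operations if all of them preserve it.
\end{definition}

We need three standard facts from the multi-sorted Galois connection \cite{Romov73}. See also \cite[Section~6]{DZ}, where the arguments do not depend on the domains being equal.

\begin{theorem}\label{thm:galois}
The relations invariant under a $k$-clone are closed under primitive positive definitions. We have $\Pol\rho=\OO$ if and only if $\rho$ is trivial. Every proper $k$-clone has a nontrivial invariant relation.
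\end{theorem}

\begin{observation}\label{obs:support}
Let $\rho$ have support $S\ne\emptyset$. Then $\Pol\rho$ is maximal if and only if it is maximal when only the sorts in $S$ are considered.
\end{observation}

\begin{proof}
Let $\MM\supseteq\Pol\rho$ be a $k$-clone. It contains every $k$-operation that acts as the first projection on the sorts in $S$. One of these is the binary $k$-operation that acts as the second projection on the other sorts. Composing with it, we can change the components of any member of $\MM$ outside $S$ at will. So restriction to $S$ is an order isomorphism between the $k$-clones above $\Pol\rho$ and the corresponding clones on the sorts in $S$.
\end{proof}

A totally reflexive and totally symmetric relation is conveniently described by the sets it omits.

\begin{definition}[Hypergraphs]
A \emph{hypergraph} of type $h=(h_1,\dots,h_k)\ne(0,\dots,0)$ is a nonempty family $\HH$ of subsets of $A$ of type $h$, called \emph{edges}. An element of $A$ is \emph{isolated} if it lies in no edge. The relation $\rho_\HH$ has $h_i$ variables of sort $i$ for each $i$, and it consists of all tuples whose set of entries is \emph{not} an edge. We write $\Pol\HH$ for $\Pol\rho_\HH$.
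\end{definition}

The definition of preservation then reads as follows.

\begin{observation}\label{obs:pres}
An $n$-ary $\f$ belongs to $\Pol\HH$ if and only if every $Z\subseteq A^{\otimes n}$ of type $h$ with $\f(Z)\in\HH$ has a column in $\HH$.
\end{observation}

\begin{definition}[Colourings, coordinate systems]
Fix a type $h$, a sorted set $B$, and a set $R$ of sorts with $h_i\ge1$ for $i\in R$. By $[B]_R$ we denote the family of all $X\subseteq B^{(R)}$ with $|X^{(i)}|=h_i$ for all $i\in R$. In particular, $[B]_\emptyset=\{\emptyset\}$.

A \emph{colouring} of $B^{(R)}$ is a map $\gamma$ that sends $B^{(i)}$ into $E_{h_i}$ for every $i\in R$. A set $X\subseteq B^{(R)}$ is \emph{$\gamma$-rainbow} if $\gamma(X^{(i)})=E_{h_i}$ for every $i\in R$.

A \emph{coordinate system} on $B^{(R)}$ is a nonempty finite family $(\varphi_p)_{p\in P}$ of colourings such that $x\mapsto(\varphi_p(x))_{p\in P}$ maps $B^{(i)}$ onto $E_{h_i}^P$ for every $i\in R$. A \emph{$p$-line} is a $\varphi_p$-rainbow set $L\in[B]_R$ such that $\varphi_q$ is constant on $L^{(i)}$ for all $q\ne p$ and $i\in R$. Every element of $B^{(R)}$ lies in a $p$-line.
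\end{definition}

\begin{theorem}[Rosenberg \cite{Rosenberg}]\label{thm:rosenberg}
For $k=1$, the maximal clones are exactly the clones $\Pol\rho$, where $\rho$ is one of the following:
\begin{itemize}
\item a partial order with a least and a greatest element;
\item the graph of a permutation of prime order without fixed points;
\item the relation $x+y=u+v$ of an elementary abelian $p$-group on $A$;
\item a nontrivial equivalence relation;
\item $\rho_\HH$ for a hypergraph $\HH$ with an isolated element (a central relation);
\item $\rho_\HH$, where $h_1\ge3$, $(\varphi_p)_{p\in P}$ is a coordinate system on $A$, and $\HH$ consists of the $h_1$-element sets that are $\varphi_p$-rainbow for some $p$ (a regular relation).
\end{itemize}
\end{theorem}

\section{Multi-sorted Rosenberg relations}\label{sec:list}

\begin{definition}\label{def:list}
A relation is a \emph{Rosenberg relation} if, up to the order of its variables, it has one of the forms (r1)--(r5). The first two are:
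\begin{enumerate}[label=(r\arabic*)]
\item a relation from Theorem~\ref{thm:rosenberg} on one of the sets $A_i$;
\item the graph of a bijection $A_i\to A_j$, where $i<j$.
\end{enumerate}
The other three are relations $\rho_\HH$, where $\HH$ has a type $h$ with at least two nonzero entries. The support is split into disjoint sets $R$ and $C$, and an element $c_j\in A_j$ is chosen for each $j\in C$. Let $\WW$ be the family of all $W\in[A]_C$ that contain none of the $c_j$.
\begin{enumerate}[label=(r\arabic*),start=3]
\item \emph{Central form.} Here $R=\emptyset$, and $\HH$ is any nonempty subfamily of $\WW$.

\item \emph{Equivalence form.} Here $R=\{i\}$ and $h_i=2$. Choose $n\ge1$, a surjective map $d\colon A_i^n\to A_i$, and colourings $\gamma_1,\dots,\gamma_n$ of $A^{(C)}$. For every $W\in\WW$ choose an equivalence relation $\theta_W$ on $A_i$ such that
\begin{equation}\label{eq:d}
\begin{gathered}
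(d(z),d(z'))\in\theta_W\quad\text{whenever}\\
z_p=z'_p\text{ for all $p$ such that $W$ is $\gamma_p$-rainbow.}
\end{gathered}
\end{equation}
At least one $\theta_W$ must differ from $A_i^2$. Put
\[
\HH=\{\{x,x'\}\cup W\mid W\in\WW,\ (x,x')\in A_i^2\setminus\theta_W\}.
\]

\item \emph{Regular form.} Here $h_i\ge2$ for all $i\in R$, and $\sum_{i\in R}h_i\ge3$. Choose a coordinate system $(\varphi_p)_{p\in P}$ on $A^{(R)}$. For every $p\in P$ choose a colouring $\gamma_p$ of $A^{(C)}$ and a nonempty family $\WW_p\subseteq\WW$ of $\gamma_p$-rainbow sets. Put
\[
\HH=\bigcup_{p\in P}\{Y\cup W\mid Y\in[A]_R\text{ is $\varphi_p$-rainbow},\ W\in\WW_p\}.
\]
\end{enumerate}
\end{definition}

In all three forms, $R$ is the set of sorts in the support that have no isolated element. In (r5) we allow $C=\emptyset$, and then $\WW_p=\{\emptyset\}$.

\begin{theorem}\label{thm:main}
A $k$-clone is maximal if and only if it equals $\Pol\rho$ for a Rosenberg relation $\rho$. If two Rosenberg relations define the same $k$-clone, then either they coincide up to the order of variables, or both have the form \textup{(r1)} on the same sort.
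\end{theorem}

\begin{remark}\label{rem:examples}
For given relations $\theta_W$, the existence of $d$ is a finite problem. Indeed, choose $r\colon A_i\to A_i^n$ with $d\circ r=\mathrm{id}$, and replace $d$ by the idempotent map $z\mapsto d(r(z_1)_1,\dots,r(z_n)_n)$. Then identify the arguments that carry equal colourings. This keeps surjectivity and \eqref{eq:d}, so we may assume that the $\gamma_p$ are distinct.

If $h_j=1$ or $|A_j|\le3$ for every $j\in C$, then a single colouring makes all members of $\WW$ rainbow. In this case the colourability conditions in (r4) and (r5) are void.

In general they are not. Let $A_2=\{1,2,3,c\}$, $h=(2,2)$, and $R=\{1\}$. If $\theta_{12}$, $\theta_{13}$, $\theta_{23}$ are all the equality relation, then $d$ may depend on its $p$-th argument only if $\gamma_p$ is a proper $2$-colouring of a triangle. So no surjective $d$ exists. On the other hand, let $A_1=\{0,1\}^2$, let $\theta_{12}=\theta_{13}$ be the kernel of the first projection, and let $\theta_{23}$ be the kernel of the second. Then \eqref{eq:d} holds for $d((a,b),(a',b'))=(a,b')$, where $\gamma_1$ separates $1$ from $2$ and $3$, and $\gamma_2$ separates $2$ from $3$.
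\end{remark}

By Observation~\ref{obs:support}, it is enough to study relations whose support is $E_k$.

\begin{definition}[Admissible hypergraphs, spanning edges]
Let $k\ge2$. A hypergraph $\HH$ of type $h$ is \emph{admissible} if $h_j\ge1$ for all $j$, and every sort $j$ with $h_j=1$ has an isolated element.

A set $X\subseteq A$ is \emph{independent} if it meets every sort and contains no edge. An edge $F$ is \emph{spanning} if there are $\f\in\Pol\HH$ and sets $X_1,\dots,X_n$, each of them independent or equal to $F$, such that
\[
\f(X_1,\dots,X_n)=A.
\]
We call $(\f;X_1,\dots,X_n)$ a \emph{witness} for $F$.
\end{definition}

The proof of Theorem~\ref{thm:main} is assembled from the following six statements. The first two are proved in Section~\ref{sec:tools} and the other four in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:independent}
Let $\HH$ be admissible, and let $X\subseteq A$ meet every sort. Then $X$ is independent if and only if $\Pol\HH$ contains all $k$-operations with values in $X$. In particular, $\Pol\HH$ is proper.
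\end{lemma}

\begin{theorem}[Maximality criterion]\label{thm:criterion}
Let $\HH$ be admissible. Then $\Pol\HH$ is maximal if and only if every edge of $\HH$ is spanning.
\end{theorem}

\begin{lemma}\label{lem:reduction}
Let $k\ge2$, and let $\MM$ be a proper $k$-clone all of whose nontrivial invariant relations have support $E_k$. Then either $k=2$ and $\MM$ preserves the graph of a bijection $A_1\to A_2$, or $\MM\subseteq\Pol\HH$ for an admissible $\HH$.
\end{lemma}

\begin{lemma}\label{lem:bijection}
If $k=2$ and $\beta$ is the graph of a bijection $A_1\to A_2$, then $\Pol\beta$ is maximal. It preserves the graph of no other bijection $A_1\to A_2$, and no $\rho_\HH$ with $\HH$ admissible.
\end{lemma}

\begin{lemma}\label{lem:construction}
A hypergraph of one of the forms \textup{(r3)--(r5)} with support $E_k$ is admissible, and all its edges are spanning.
\end{lemma}

\begin{lemma}\label{lem:structure}
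An admissible hypergraph all of whose edges are spanning has one of the forms \textup{(r3)--(r5)}.
\end{lemma}

We also record a simple property of admissible hypergraphs. For each sort $j$ fix a \emph{base point} $c_j\in A_j$, chosen isolated whenever the sort has an isolated element. If $c_j$ is not isolated, then $h_j\ge2$. This gives the following.

\begin{observation}\label{obs:base}
Let $\HH$ be admissible. A set $X$ with $X^{(j)}\subseteq\{c_j\}$ for some $j$ contains no edge. Hence $\Pol\HH$ contains every $\f$ whose $j$-th component is the constant $c_j$. Consequently, every nontrivial relation invariant under $\Pol\HH$ has support $E_k$.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be a Rosenberg relation. By Observation~\ref{obs:support} we may assume that its support is $E_k$. Then $\Pol\rho$ is maximal by Theorem~\ref{thm:rosenberg}, by Lemma~\ref{lem:bijection}, or by Lemma~\ref{lem:construction} together with Theorem~\ref{thm:criterion}.

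Conversely, let $\MM$ be maximal. Choose a nontrivial invariant relation $\rho$ whose support is minimal under inclusion. Then $\MM=\Pol\rho$. By Observation~\ref{obs:support} we may discard the sorts outside this support, after which every nontrivial invariant relation has support $E_k$. If $k=1$, we apply Theorem~\ref{thm:rosenberg}. Otherwise Lemma~\ref{lem:reduction} and maximality show that $\MM$ is defined by the graph of a bijection or by an admissible hypergraph. Such a hypergraph has one of the forms (r3)--(r5), by Theorem~\ref{thm:criterion} and Lemma~\ref{lem:structure}.

It remains to prove uniqueness. Let $\rho$ be a Rosenberg relation, and let $j$ belong to its support. Any choice of components for the sorts other than $j$ extends to a member of $\Pol\rho$. For (r1) we extend by a projection, for (r2) by a conjugate operation, and otherwise by the constant $c_j$. So $j$ lies in the support of every nontrivial relation invariant under $\Pol\rho$. Hence two Rosenberg relations with the same polymorphisms have the same support, which we may assume to be $E_k$ with $k\ge2$. If one of them has the form (r2), they coincide by Lemma~\ref{lem:bijection}. Otherwise the two hypergraphs have the same independent sets by Lemma~\ref{lem:independent}. They are then equal, because the edges are the minimal sets that meet every sort and are not independent.
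\end{proof}

\section{Maximality criterion and exchange families}\label{sec:tools}

\subsection{Spanning edges}

\begin{proof}[Proof of Lemma~\ref{lem:independent}]
A $k$-operation with values in an independent set preserves $\rho_\HH$ by Observation~\ref{obs:pres}.

Suppose that $X$ contains an edge. List all tuples of $\rho_\HH$ as the columns of a matrix. Since $k\ge2$, Observation~\ref{obs:base} shows that the variables of any one sort take all combinations of values in $\rho_\HH$. So the rows of the matrix are distinct. Hence some $k$-operation with values in $X$ maps the columns to a tuple that enumerates the edge. This $k$-operation does not preserve $\rho_\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that an edge $F$ is not spanning. Let $\KK$ consist of all subsets of the sets $\f(X_1,\dots,X_n)$, where $\f\in\Pol\HH$ and each $X_p$ is independent or equal to $F$. Then $F\in\KK$ and $A\notin\KK$. Every set that contains no edge is in $\KK$, since it becomes independent when we add the base points of the sorts it misses. Composing polymorphisms on disjoint sets of variables, we also get
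\begin{equation}\label{eq:K}
\g(Y_1,\dots,Y_m)\in\KK\quad\text{for all $m$-ary }\g\in\Pol\HH\text{ and all }Y_1,\dots,Y_m\in\KK.
\end{equation}

Choose a subset of $A$ outside $\KK$ with the least number of elements. Let $h'$ be its type, and let $\HH'$ consist of all sets of type $h'$ that are not in $\KK$. Every edge of $\HH'$ contains an edge of $\HH$, so $h'_j\ge h_j$ for all $j$. If $h'_j=1$, then $c_j$ is isolated in $\HH'$ by Observation~\ref{obs:base}. Thus $\HH'$ is admissible.

By the minimal choice, a tuple lies in $\rho_{\HH'}$ if and only if its set of entries lies in $\KK$. So $\Pol\HH\subseteq\Pol\HH'$ by \eqref{eq:K}. The set $F$ is independent in $\HH'$ but not in $\HH$. Lemma~\ref{lem:independent} now gives $\Pol\HH\subsetneq\Pol\HH'\ne\OO$, so $\Pol\HH$ is not maximal.

Conversely, suppose that every edge is spanning, and let $\MM\supseteq\Pol\HH$ be a proper $k$-clone. By Observation~\ref{obs:base}, Lemma~\ref{lem:reduction} applies to $\MM$. If $k=2$, then $\MM$ preserves no graph of a bijection $A_1\to A_2$, because it contains the pair formed by the identity and the constant $c_2$. So $\MM\subseteq\Pol\HH'$ for an admissible $\HH'$, say of type $h'$.

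By Lemma~\ref{lem:independent}, every independent set of $\HH$ is independent in $\HH'$. Hence every edge of $\HH'$ contains an edge of $\HH$. Assume $\HH'\ne\HH$. Then some edge $F$ of $\HH$ is independent in $\HH'$: take any edge if $h'\ne h$, and any edge outside $\HH'$ if $h'=h$. Let $(\f;X_1,\dots,X_n)$ be a witness for $F$. Lift an edge of $\HH'$ along $\f$ to a set $Z\subseteq X_1\otimes\dots\otimes X_n$ of type $h'$. All the $X_p$ are independent in $\HH'$, so no column of $Z$ is an edge of $\HH'$. This contradicts $\f\in\Pol\HH'$. Therefore $\HH'=\HH$ and $\MM=\Pol\HH$.
\end{proof}

\subsection{Exchange families}

The next lemma explains why the sorts split into two groups.

\begin{lemma}\label{lem:exchange}
Let $F$ be a spanning edge of an admissible $\HH$, and let $i$ be a sort without isolated elements. For every $y\in A_i$ there is $x\in F^{(i)}$ with $F-x+y\in\HH$.
\end{lemma}

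\begin{proof}
Take a witness $(\f;X_1,\dots,X_n)$ for $F$. Choose $u\in A_i^n$ with $u_p=y$ if $X_p=F$, and $u_p\in X_p$ otherwise. The element $\f(u)$ lies in some edge. Lifting the other elements of this edge to $X_1\otimes\dots\otimes X_n$, we obtain a set $Z\ni u$ of type $h$ with $\f(Z)\in\HH$. Some column $\pr_pZ$ is an edge. If $X_p$ were independent, then this column would lie in $X_p$, which is impossible. So $X_p=F$, and $\pr_pZ$ is an edge that contains $y$ and lies in $F\cup\{y\}$.
\end{proof}

\begin{definition}[Exchange families]
Let $R$ be a set of sorts with $h_i\ge2$ for $i\in R$ and $\sum_{i\in R}h_i\ge3$. Let $(\psi_p)_{p\in N}$ be a coordinate system on $B^{(R)}$. A (possibly empty) family $\GG\subseteq[B]_R$ is an \emph{exchange family} if
\begin{itemize}
\item every member of $\GG$ is $\psi_p$-rainbow for some $p\in N$, and
\item for all $Z\in\GG$ and $y\in B^{(R)}$ there is $z\in Z$ with $Z-z+y\in\GG$.
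\end{itemize}
An index $p\in N$ is a \emph{direction} of $\GG$ if all $p$-lines belong to $\GG$. Two elements $z,z'$ of the same sort are \emph{twins} if $\psi_p(z)=\psi_p(z')$ for every direction $p$.
\end{definition}

\begin{lemma}\label{lem:directions}
Let $\GG$ be an exchange family.
\begin{enumerate}
\item Every member of $\GG$ is $\psi_p$-rainbow for some direction $p$.
\item Two elements $z,z'$ of the same sort are twins if and only if $Z-z+z'\in\GG$ for every $Z\in\GG$ that contains $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assumption $\sum_{i\in R}h_i\ge3$ is used only through the following fact.
\begin{itemize}
\item[$(\ast)$] If $\psi_q$ takes at most two values on one part $X^{(i)}$ and is constant on each of the other parts, then $X$ is not $\psi_q$-rainbow.
\end{itemize}

(1) For $Z\in\GG$, let $N(Z)\ne\emptyset$ be the set of all $p$ such that $Z$ is $\psi_p$-rainbow. Suppose that $N(Z)$ contains distinct indices $p$ and $q$. Take distinct $z_1,z_2\in Z$ of the same sort. Choose $y$ of this sort with
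\[
\psi_q(y)=\psi_q(z_2),\qquad \psi_t(y)=\psi_t(z_1)\quad\text{for all }t\ne q,
\]
and let $Z'=Z-z+y\in\GG$. The element $y$ brings no new colour in any coordinate, so $N(Z')\subseteq N(Z)$. Moreover, $p\in N(Z')$ forces $z=z_1$, and $q\in N(Z')$ forces $z=z_2$. Hence $N(Z')\subsetneq N(Z)$. Repeating this step, we see that it suffices to prove the following: if $Z\in\GG$ and $N(Z)=\{p\}$, then $p$ is a direction.

For such a set $Z$, call $y$ \emph{safe} if $Z\cup\{y\}$ is not $\psi_q$-rainbow for any $q\ne p$. If $y$ is safe and $Z'=Z-z+y\in\GG$, then $N(Z')=\{p\}$. So $z$ is the unique element of $Z$ that has the same sort and the same $\psi_p$-colour as $y$.

Fix an element $z_i\in Z^{(i)}$ for each $i\in R$. An element of sort $i$ that agrees with $z_i$ in all coordinates $q\ne p$ is safe, since it brings no new colour in these coordinates. Inserting such elements one by one in place of the elements other than the $z_i$, we turn $Z$ into a $p$-line $L_0\in\GG$.

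Now let $L$ be any $p$-line. Insert the elements of $L$ into $L_0$ one by one, finishing each sort before starting the next. By $(\ast)$, each of them is safe at the moment it is inserted. We end with $L\in\GG$. So $p$ is a direction.

(2) Let $z\ne z'$ be twins, and let $z\in Z\in\GG$. There is $w\in Z$ with $Z-w+z'\in\GG$. By (1), no member of $\GG$ contains both $z$ and $z'$. Hence $w=z$.

Conversely, let $\psi_p(z)\ne\psi_p(z')$ for a direction $p$. Take a $p$-line $L$ that contains $z$, so $L\in\GG$. The set $L-z+z'$ is not $\psi_p$-rainbow, and by $(\ast)$ it is not $\psi_q$-rainbow for any $q\ne p$. So it does not belong to $\GG$.
\end{proof}

\section{Completeness, independence, and small domains}\label{sec:app}

\begin{corollary}[Completeness criterion]\label{cor:complete}
A set of $k$-operations generates $\OO$ if and only if no Rosenberg relation is invariant under it.
\end{corollary}

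\begin{proof}
Every operation on a finite set is a composition of binary ones. So for any $\f$ and $i$, the binary $k$-operations generate a $k$-operation with $i$-th component $\f^{(i)}$. These can be merged into $\f$ using binary $k$-operations whose components are projections. Thus $\OO$ is finitely generated, and by Zorn's lemma every proper $k$-clone lies in a maximal one. Now apply Theorem~\ref{thm:main}.
\end{proof}

A finite algebra with at least two elements is \emph{primal} if every operation on its universe is a term operation. Algebras $\mathbf A_1,\dots,\mathbf A_k$ of one signature are \emph{independent} if some term $t(x_1,\dots,x_k)$ equals $x_i$ in $\mathbf A_i$ for every $i$. We take their universes to be disjoint and treat constants as unary operations. Each operation symbol then gives a $k$-operation.

\begin{corollary}\label{cor:primal}
Primal algebras $\mathbf A_1,\dots,\mathbf A_k$ of one signature are independent if and only if no two of them are isomorphic and no relation of the forms \textup{(r3)--(r5)} is invariant under their basic $k$-operations.
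\end{corollary}

\begin{proof}
Primal algebras are independent exactly when their basic $k$-operations generate $\OO$. Primality excludes invariant relations of the form (r1), and an invariant relation of the form (r2) is the graph of an isomorphism. Apply Corollary~\ref{cor:complete}.
\end{proof}

As an illustration, we recover the two-element case of \cite{Taimanov,Romov}.

\begin{corollary}\label{cor:boolean}
If all domains have two elements, there are $4^k+k^2+k-1$ maximal $k$-clones.
\end{corollary}

\begin{proof}
The forms (r1) and (r2) give $5k$ and $k(k-1)$ clones. A hypergraph of the forms (r3)--(r5) with support $S$ has a single edge, which meets each sort of $S$ in one of three nonempty sets. Each such edge occurs, by Remark~\ref{rem:examples}. The relation is a disjunction with one clause $x=0$, $x=1$, or $x=y$ for each sort of $S$. This gives $\sum_{|S|\ge2}3^{|S|}=4^k-1-3k$ further clones.
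\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also agrees with Marchenkov's count \cite{Mar93} of the maximal clones that contain all unary $k$-operations. There is one of the form (r1) for each sort and none of the form (r2). A relation $\rho_\HH$ is preserved by all unary $k$-operations exactly when every set of type $h$ is an edge. Among (r3)--(r5), this forces the form (r5) with $C=\emptyset$, $|P|=1$, and $h_i=|A_i|$ on the support. So there is exactly one such clone for each nonempty set of sorts.
\end{remark}

\begin{theorem}\label{thm:np}
Let $k=2$ and $|A_1|=3$. Given a finite set $A_2$ and a relation $\rho\subseteq A_1^3\times A_2^3$, it is NP-hard to decide whether $\Pol\rho$ is maximal.
\end{theorem}

\begin{proof}
Let $G$ be a graph with at least one edge. Let $A_2$ consist of the vertices of $G$, a new element $w_{uv}$ for every edge $uv$, and one more element $c$. Let $\HH$ consist of the sets $A_1\cup\{u,v,w_{uv}\}$. This hypergraph is admissible, and $\rho_\HH$ can be computed in polynomial time.

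By Theorem~\ref{thm:criterion} and Lemmata~\ref{lem:construction} and~\ref{lem:structure}, $\Pol\HH$ is maximal if and only if $\HH$ has one of the forms (r3)--(r5). The only candidate is (r5) with $R=\{1\}$ and $|P|=1$. It applies exactly when some map $A_2\to E_3$ is injective on every set $\{u,v,w_{uv}\}$, that is, when $G$ is $3$-colourable.
\end{proof}

\section{Deferred proofs}\label{sec:proofs}

We repeat each statement before proving it.

\subsection{Reduction to hypergraphs}

\begin{RL}
Let $k\ge2$, and let $\MM$ be a proper $k$-clone all of whose nontrivial invariant relations have support $E_k$. Then either $k=2$ and $\MM$ preserves the graph of a bijection $A_1\to A_2$, or $\MM\subseteq\Pol\HH$ for an admissible $\HH$.
\end{RL}

\begin{proof}
Let $\rho$ be a nontrivial invariant relation of least arity. It forces no equality between two of its variables, since otherwise we could drop one of them. Every projection of $\rho$ onto a proper subset of its variables is trivial, and therefore full.

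\begin{claim}\label{cl:reflexive}
The relation $\rho$ contains every tuple with two equal entries.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:reflexive}]
Identify two variables $x,x'$ of a sort $i$. The result $\rho'$ is trivial. It is nonempty, because the projection onto $x,x'$ is proper. Suppose that $\rho'$ forces an equality $y=y'$ between two of its variables. Then the projection of $\rho$ onto $\{x,x',y,y'\}$ is not full, so $\rho$ has no further variables. Since all sorts occur, we have $k=2$, the variables $y,y'$ are of the other sort, and
\[
\rho(x,x,y,y')\iff y=y'.
\]
Let $n=|A_i|+1$, and consider the relation
\[
\tau\bigl((y_{uv},y'_{uv})_{1\le u<v\le n}\bigr)=\exists x_1\dots\exists x_n\bigwedge_{u<v}\rho(x_u,x_v,y_{uv},y'_{uv}).
\]
It is invariant and omits the sort $i$, so it is trivial. It contains all tuples with $y_{uv}=y'_{uv}$ for all $u<v$. Hence the only equalities it could force have the form $y_{uv}=y'_{uv}$.

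None of these is forced. Indeed, choose $(x_u,x_v,y_{uv},y'_{uv})\in\rho$ with $y_{uv}\ne y'_{uv}$, and choose the other $x_w$ arbitrarily. The remaining conjuncts can be satisfied, since the projection of $\rho$ onto $x,x'$ is full. Thus $\tau$ is full. But two of the $x_u$ always coincide, so $\tau$ contains no tuple with $y_{uv}\ne y'_{uv}$ for all $u<v$. This contradiction shows that $\rho'$ is full.
\end{proof}

Suppose that a sort $j$ has only one variable $y$, and let $\boldsymbol x$ list the other variables. Let $n$ be the number of possible values of $\boldsymbol x$, and put
\[
\tau(\boldsymbol x_1,\dots,\boldsymbol x_n)=\exists y\bigwedge_{t\in E_n}\rho(y,\boldsymbol x_t).
\]
This relation is trivial, and it contains all tuples with $\boldsymbol x_1=\dots=\boldsymbol x_n$.

If $\tau$ is not full, then it forces an equality between two copies of the same variable $x$. So $y$ determines $x$ in $\rho$, and the projection onto $y,x$ is not full. Hence $\rho$ is binary, $k=2$, and $\rho$ is the graph of a surjection. The kernel of this surjection is an invariant relation on one sort, so it is trivial. It is not full, so the surjection is a bijection, and we are done.

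Otherwise, for every sort $j$ with a single variable there is $c_j\in A_j$ such that $\rho(c_j,\boldsymbol x)$ holds for all $\boldsymbol x$. Let $\HH$ consist of the sets of entries of the tuples outside $\rho$. By Claim~\ref{cl:reflexive} they all have the same type, and the elements $c_j$ are isolated. So $\HH$ is admissible. Finally, $\rho_\HH$ is invariant, because it is the intersection of the relations obtained from $\rho$ by permuting variables within the sorts.
\end{proof}

\begin{BL}
If $k=2$ and $\beta$ is the graph of a bijection $A_1\to A_2$, then $\Pol\beta$ is maximal. It preserves the graph of no other bijection $A_1\to A_2$, and no $\rho_\HH$ with $\HH$ admissible.
\end{BL}

\begin{proof}
Identify $A_2$ with $A_1$ along $\beta$. Then $\Pol\beta$ consists of all pairs $(f,f)$. So its nonempty invariant relations are defined by equalities, which may now involve variables of different sorts. The only graph of a bijection among them is $\beta$. If $\HH$ is admissible, then $\rho_\HH$ is not full, and by Observation~\ref{obs:base} it forces no such equality. This proves the second assertion.

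Every one-sorted relation invariant under $\Pol\beta$ is trivial. So Lemma~\ref{lem:reduction} applies to every proper $2$-clone that contains $\Pol\beta$. By the second assertion, such a clone preserves $\beta$.
\end{proof}

\subsection{Construction of witnesses}

\begin{CL}
A hypergraph of one of the forms \textup{(r3)--(r5)} with support $E_k$ is admissible, and all its edges are spanning.
\end{CL}

\begin{proof}
The elements $c_j$ for $j\in C$ are isolated, and $h_i\ge2$ for $i\in R$. So $\HH$ is admissible. We use these $c_j$ as base points and choose $c_i\in A_i$ arbitrarily for $i\in R$. By Observation~\ref{obs:base}, the sets $I_i=A_i\cup\{c_j\mid j\ne i\}$ are independent.

Fix an edge $F$, and put $W_0=F^{(C)}$. For $j\in C$ we identify $E_{h_j}$ with $F^{(j)}$, so that colourings of $A^{(C)}$ become maps into $W_0$. In each case we build a witness $(\f;F,\dots,F,I_1,\dots,I_k)$ with some number $m$ of copies of $F$. We write the arguments of $\f$ as $(z;w)$, where $z$ has length $m$ and $w$ has length $k$.

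Each of the first $m$ arguments will be assigned a colouring $\delta_t$ of $A^{(C)}$. For $j\in C$ we put
\[
\f^{(j)}(z;w)=\begin{cases}w_j&\text{if }z=(\delta_1(w_j),\dots,\delta_m(w_j)),\\ c_j&\text{otherwise.}\end{cases}
\]
Then $A_j\subseteq\f(F,\dots,F,I_1,\dots,I_k)$. Members of $\WW$ avoid the elements $c_j$, so for every $V\in[A^{\otimes(m+k)}]_C$ we have
\begin{equation}\label{eq:V}
\f(V)\in\WW\text{ and $\f(V)$ is $\delta_t$-rainbow}\quad\Longrightarrow\quad\pr_tV=W_0.
\end{equation}
It remains to choose the $\delta_t$ and the components $\f^{(i)}$ for $i\in R$, and to check the condition of Observation~\ref{obs:pres}. For this check, let $Z\cup V$ be a set of type $h$, with parts $Z$ in the sorts of $R$ and $V$ in the sorts of $C$. Suppose that its image is an edge, and put $W=\f(V)$.

\emph{Form \textup{(r3)}.} Let $\delta_1,\dots,\delta_m$ be all colourings. The edge $W$ is $\delta_t$-rainbow for some $t$. By \eqref{eq:V}, the $t$-th column is $F$.

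\emph{Form \textup{(r4)}.} Write $F=\{a,b\}\cup W_0$, so $(a,b)\notin\theta_{W_0}$. For $\ell$ large enough there is a map $e\colon A_i^\ell\to A_i$ that depends only on the $\theta_{W_0}$-classes of its arguments and maps $\{a,b\}^\ell$ onto $A_i$. Let $m=n\ell$, and split $z$ into blocks $\boldsymbol z_1,\dots,\boldsymbol z_n$ of length $\ell$. Assign $\gamma_p$ to every argument of the $p$-th block, and put
\[
\f^{(i)}(z;w)=d(e(\boldsymbol z_1),\dots,e(\boldsymbol z_n)).
\]
This takes all values already for $z\in\{a,b\}^m$.

Let $Z=\{(z;w),(z';w')\}$. By \eqref{eq:d} there is $p$ such that $W$ is $\gamma_p$-rainbow and $e(\boldsymbol z_p)\ne e(\boldsymbol z'_p)$. So $(z_t,z'_t)\notin\theta_{W_0}$ for some $t$ in the $p$-th block. By \eqref{eq:V}, the $t$-th column is the edge $\{z_t,z'_t\}\cup W_0$.

\emph{Form \textup{(r5)}.} Let $P=E_m$ and $\delta_p=\gamma_p$. Choose $q\in P$ such that $F^{(R)}$ is $\varphi_q$-rainbow and $W_0\in\WW_q$. For $i\in R$, let $\f^{(i)}(z;w)$ be an element $x\in A_i$ with
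\[
\varphi_p(x)=\varphi_q(z_p)\quad\text{for all }p\in P,
\]
and take $x=w_i$ whenever $w_i$ has this property. Since $F^{(R)}$ is $\varphi_q$-rainbow, we get $A_i\subseteq\f(F,\dots,F,I_1,\dots,I_k)$.

There is $p$ such that $\f(Z)$ is $\varphi_p$-rainbow and $W\in\WW_p$. Then $\pr_pZ$ is $\varphi_q$-rainbow, and $\pr_pV=W_0$ by \eqref{eq:V}. So the $p$-th column is an edge.
\end{proof}

\subsection{Structure of hypergraphs with spanning edges}

\begin{SL}
An admissible hypergraph all of whose edges are spanning has one of the forms \textup{(r3)--(r5)}.
\end{SL}

\begin{proof}
Let $R$ be the set of sorts without isolated elements, and let $C=E_k\setminus R$. Define $\WW$ using the base points $c_j$ for $j\in C$. If $R=\emptyset$, then $\HH$ has the form (r3). So assume $R\ne\emptyset$. By admissibility, $h_i\ge2$ for $i\in R$. Every edge has the form $Y\cup W$ with $Y\in[A]_R$ and $W\in\WW$.

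Fix an edge $F$ with a witness $(\f;X_1,\dots,X_n)$. Put
\[
B=X_1\otimes\dots\otimes X_n,\qquad N=\{p\mid X_p=F\},
\]
and choose $r\colon A\to B$ with $\f(r(x))=x$ for all $x$. No $X_p$ contains an edge other than $F$. So Observation~\ref{obs:pres} gives, for every $U\subseteq B$ of type $h$,
\begin{equation}\label{eq:col}
\f(U)\in\HH\quad\Longrightarrow\quad\pr_pU=F\text{ for some }p\in N.
\end{equation}
In particular, $N\ne\emptyset$. Choose a colouring $\psi$ of $F$ that makes $F$ rainbow. For $p\in N$ we define the colouring $\psi_p=\psi\circ\pr_p$ of $B^{(R)}$ and the colouring $\gamma_p=\psi\circ\pr_p\circ\,r$ of $A^{(C)}$. Every $X_p$ meets every sort, so $(\psi_p)_{p\in N}$ is a coordinate system.

\medskip\noindent\emph{Case 1: $R=\{i\}$ and $h_i=2$.}
For $W\in\WW$ put
\[
\theta_W=\{(x,x')\in A_i^2\mid\{x,x'\}\cup W\notin\HH\}.
\]
This relation is reflexive and symmetric. If $(x,x')\notin\theta_W$ and $y\in A_i$, then Lemma~\ref{lem:exchange} shows that $(x,y)\notin\theta_W$ or $(y,x')\notin\theta_W$. So $\theta_W$ is also transitive.

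Let $\gamma_p$ be an arbitrary colouring for $p\notin N$. For $z\in A_i^n$ put
\[
u(z)=(r(z_1)_1,\dots,r(z_n)_n)\in B,\qquad d(z)=\f(u(z)).
\]
Then $d$ is idempotent, and hence surjective. Suppose $(d(z),d(z'))\notin\theta_W$. Apply \eqref{eq:col} to $\{u(z),u(z')\}\cup r(W)$. We obtain $p\in N$ such that $z_p\ne z'_p$ and $W$ is $\gamma_p$-rainbow. This proves \eqref{eq:d}, so $\HH$ has the form (r4).

\medskip\noindent\emph{Case 2: $\sum_{i\in R}h_i\ge3$.}
We will apply Lemma~\ref{lem:directions} to preimages of $\HH$ by means of the following claim.

\begin{claim}\label{cl:pullback}
Let $\g$ be an $m$-ary $k$-operation, let $D\subseteq A^{\otimes m}$, and let $V\in[D]_C$. Put
\[
\GG=\{Z\in[D]_R\mid\g(Z\cup V)\in\HH\}.
\]
Suppose that $D^{(R)}$ has a coordinate system such that every member of $\GG$ is rainbow for one of its colourings. Then $\GG$ is an exchange family, and any $z,z'\in D^{(R)}$ with $\g(z)=\g(z')$ are twins.
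\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:pullback}]
Let $Z\in\GG$, so that $\g$ is injective on $Z$. For $y\in D^{(R)}$, Lemma~\ref{lem:exchange} gives $z\in Z$ such that $\g(Z\cup V)-\g(z)+\g(y)$ is an edge. Then $Z-z+y\in\GG$.

If $z\in Z$ and $\g(z)=\g(z')$, then $Z-z+z'$ has the same image as $Z$, so it lies in $\GG$. Hence $z$ and $z'$ are twins by Lemma~\ref{lem:directions}(2).
\end{proof}

For $V\in[B]_C$ put $\GG_V=\{Z\in[B]_R\mid\f(Z\cup V)\in\HH\}$. By \eqref{eq:col} and Claim~\ref{cl:pullback}, this is an exchange family for $(\psi_p)_{p\in N}$. A $p$-line is not $\psi_q$-rainbow for any $q\ne p$. So \eqref{eq:col}, applied to the union of a $p$-line with $V$, gives
\begin{equation}\label{eq:dir}
p\text{ is a direction of }\GG_V\quad\Longrightarrow\quad\pr_pV=F^{(C)}.
\end{equation}
Define
\[
\WW_p=\{W\in\WW\mid p\text{ is a direction of }\GG_{r(W)}\},\qquad P=\{p\in N\mid\WW_p\ne\emptyset\}.
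\]
The set $P$ is nonempty by Lemma~\ref{lem:directions}(1). By \eqref{eq:dir}, the members of $\WW_p$ are $\gamma_p$-rainbow.

By Claim~\ref{cl:pullback}, two elements of $B^{(R)}$ with the same image under $\f$ have the same $\psi_p$-colour for every $p\in P$. Hence the rule $\varphi_p(\f(z))=\psi_p(z)$ for $z\in B^{(R)}$ defines a coordinate system $(\varphi_p)_{p\in P}$ on $A^{(R)}$.

If $Y\cup W$ is an edge, then $r(Y)\in\GG_{r(W)}$. So Lemma~\ref{lem:directions}(1) yields
\begin{equation}\label{eq:upper}
Y\cup W\in\HH\quad\Longrightarrow\quad Y\text{ is $\varphi_p$-rainbow and }W\in\WW_p\text{ for some }p\in P.
\end{equation}
To see that $\HH$ has the form (r5), it remains to prove the converse. For this we use a second, carefully chosen edge.

\begin{claim}\label{cl:converse}
If $p\in P$, $W\in\WW_p$, and $Y\in[A]_R$ is $\varphi_p$-rainbow, then $Y\cup W\in\HH$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:converse}]
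Let $L$ be the image under $\f$ of a $p$-line in $B^{(R)}$. Then $F'=L\cup W$ is an edge, and $L$ is a $p$-line for $(\varphi_q)_{q\in P}$. Take a witness $(\g;X'_1,\dots,X'_m)$ for $F'$, and put $B'=X'_1\otimes\dots\otimes X'_m$.

The families $\GG_V$ and statement \eqref{eq:dir} were obtained for an arbitrary edge and witness. Let $\GG'_V$, for $V\in[B']_C$, be the corresponding families for $F'$ and $\g$. Since $\g(B')=A$, we can choose $V$ with $\GG'_V\ne\emptyset$. By Lemma~\ref{lem:directions}(1) this family has a direction $s$. Then $X'_s=F'$, and $\pr_sV=W$ by \eqref{eq:dir}.

For each $i\in R$ fix a tuple of sort $i$ in $B'$. For $y\in A_i$, let $\hat y$ be this tuple with its $s$-th entry replaced by $y$. Then $\hat L=\{\hat y\mid y\in L\}$ is an $s$-line in $B'$, so $\g(\hat L\cup V)\in\HH$.

We now pass from $B'$ to the whole power. Put
\[
\GG=\{Z\in[A^{\otimes m}]_R\mid\g(Z\cup V)\in\HH\},
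\]
and use the coordinate system formed by the colourings $\varphi_q\circ\pr_t$ for $(q,t)\in P\times E_m$. By Observation~\ref{obs:pres} and \eqref{eq:upper}, every member of $\GG$ is rainbow for one of them. So Claim~\ref{cl:pullback} applies to $\GG$.

Let $q\in P\setminus\{p\}$ and $i\in R$. The colouring $\varphi_q$ is constant on $L^{(i)}$, so $\varphi_q\circ\pr_s$ is constant on $B'^{(i)}$. Choose $z\in A_i^m$ on which it takes another value. Since $\g(B')=A$, there is $z'\in B'^{(i)}$ with $\g(z')=\g(z)$. Then $z$ and $z'$ are twins, so $(q,s)$ is not a direction of $\GG$.

Thus every direction $(q,t)$ of $\GG$ has $t\ne s$ or $q=p$. Consequently, if $x\in L$ and $y\in Y$ have the same sort and $\varphi_p(x)=\varphi_p(y)$, then $\hat x$ and $\hat y$ are twins. Starting from $\hat L\in\GG$ and applying Lemma~\ref{lem:directions}(2) to one element after another, we obtain $\hat Y\in\GG$.

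Therefore some column of $\hat Y\cup V$ is an edge. Every column other than the $s$-th has only one element in each sort of $R$, so it is not an edge. Hence the $s$-th column $Y\cup W$ is an edge.
\end{proof}

By \eqref{eq:upper} and Claim~\ref{cl:converse}, the hypergraph $\HH$ has the form (r5).
\end{proof}

\end{document}
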